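# Landau damping to partially locked states in the Kuramoto model: rough perturbations and global convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dietert, Fernandez and Gérard-Varet proved that a spectrally stable partially locked state (PLS) of the mean-field Kuramoto equation attracts, up to rotation, small perturbations in an analytic norm. Dietert extended this to Sobolev norms. We prove orbital asymptotic stability under the same spectral condition with no regularity of the perturbation. We then remove the smallness assumption at strong coupling. Above a threshold depending only on the frequency distribution, an open dense set of $L^1$ initial data converges to one circle of PLS. For Gaussian frequencies, among many others, every remaining $L^1$ solution converges to incoherence.

## 1. Setting and results

### 1.1 Notation

Fix $K>0$ and a probability density $g$ on $\mathbb R$. We consider probability measures $f=f^\omega(d\theta)\,g(\omega)d\omega$ on $\mathbb T\times\mathbb R$ evolving by
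$$\partial_tf+\partial_\theta\big[(\omega+K\operatorname{Im}(re^{-i\theta}))f\big]=0,\qquad r(t)=\int e^{i\theta}df(t).$$
Solutions exist and are unique in both time directions. They are transported along characteristics and depend continuously on the data in the weak topology [6].

Call $f$ **diffuse** if almost every fibre $f^\omega$ has no atoms. Every $f$ with an $L^1$ density is diffuse.

For measurable $F:\mathbb R\to\overline{\mathbb D}$, let $[F]$ be the measure whose fibres have moments $\int e^{i\ell\theta}df^\omega=F(\omega)^\ell$ for $\ell\ge1$. These fibres are Poisson kernels or Dirac masses. The incoherent state is $[0]$. Rotation by $\Theta$ is denoted $R_\Theta$.

Throughout, $\lambda=x+iy$ lies in the closure of the upper half-plane $\mathbb H$. Given $r_*>0$, put
$$a=Kr_*,\qquad \gamma(\lambda)=\sqrt{a^2-\lambda^2},\qquad \beta(\lambda)=\frac{\gamma+i\lambda}{a},$$
where $\operatorname{Re}\gamma>0$ on $\mathbb H$ and both functions are extended continuously to $\mathbb R$. Since $1/\beta=(\gamma-i\lambda)/a$, on $\mathbb H$ we have
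$$1+\beta^2=\frac{2\gamma\beta}{a},\qquad y=\frac{1-|\beta|^2}{1+|\beta|^2}\operatorname{Re}\gamma. \tag{1}$$
In particular $|\beta|<1$ and $\operatorname{Re}\gamma\ge y$ there.

If $\int\beta g\,d\omega=r_*$, then $f_*=[\beta]$ is a **PLS**, the state called $f_s$ in [1]. Replacing $\beta$ by $\beta(\cdot-\Omega)$ gives a PLS rotating with frequency $\Omega$; translating $g$ reduces this to $\Omega=0$. A solution *converges to the circle of $f_*$* if its distance to $\{R_\Theta f_*\}_{\Theta\in\mathbb T}$ tends to zero in a metric for the weak topology.

Write $h^*(\xi)=\overline{h(\bar\xi)}$, and set
$$J_k(\xi)=\int\frac{\beta^k}{\xi+\gamma}\,g\,d\omega,\qquad D=\big(1-\tfrac K2J_0\big)\big(1-\tfrac K2J_0^*\big)-\tfrac{K^2}4J_2J_2^*.$$
Values on $\operatorname{Re}\xi=0$ are defined by continuity. The stability condition of [1] is
$$D(\xi)\ne0\ \text{ for }\operatorname{Re}\xi\ge0,\ \xi\neq0,\qquad \liminf_{\xi\to0}|D(\xi)/\xi|>0. \tag{S}$$

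For a measure $u$, let $u_\ell(\tau)=\int e^{i\ell\theta+i\tau\omega}du$ and
$$\|u\|_b^2=\sum_{\ell\ge1}\frac1\ell\int_0^\infty(1+\tau)^{2b}|u_\ell(\tau)|^2d\tau .$$
Define $\|u\|_b'$ in the same way with $\partial_\tau u_\ell$ in place of $u_\ell$. The index $b$ counts derivatives in $\omega$. We also use the fibred Wasserstein distance
$$\mathsf d(f,\tilde f)=\int W_1(f^\omega,\tilde f^\omega)\,g\,d\omega .$$
It is the mean phase displacement needed to turn $f$ into $\tilde f$, and it involves no regularity.

### 1.2 Best previous results

* **Analytic perturbations.** The main theorem of [1] assumes (S), analytic $g$, and smallness of $u=f(0)-f_*$ in an analytic norm. It gives exponential convergence to a rotation of $f_*$.
* **Sobolev perturbations.** Dietert [2] assumes (S), smallness of $\|u\|_b+\|u\|'_b$ with $b>3/2$, and $g,\omega g\in H^{b_g}$ with $b_g>b+3$ (and $b_g>b+5$ if $b\le3$). He obtains convergence, with rate $t^{1/2-b}$ for the order parameter modulo rotation. See also the survey [3].
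* **Large data.** Morales and Poyato [5] prove quantitative convergence for $C^1$ data when $\operatorname{supp}g\subset[-L,L]$ and $K\ge CL/|r(0)|^3$. The limit is fully locked, and the threshold depends on the datum.
* **Incoherence.** Dietert proved global damping of regular data for $K<2/\|\hat g\|_{L^1(\mathbb R_+)}$; see [3, 4].

For unbounded frequencies, the only large-data convergence results to a PLS that I know use the finite-dimensional Ott–Antonsen reduction for special rational $g$ [7, 3].

### 1.3 New results

**Theorem A (no regularity).** Let $f_*$ be a PLS satisfying (S). Suppose $g=g_1+g_2$, where $g_1\in L^1$ has compact support in $(-a,a)$ and $g_2\in W^{\sigma,1}(\mathbb R)$ for some $\sigma>1$. Fix $b\in[0,\sigma-1)$ and $\varepsilon>0$. There is $\delta>0$ with the following property. If $u=f(0)-f_*$ and
$$\mathsf d(f(0),f_*)<\delta\quad\text{or}\quad\|u\|_0<\delta,$$
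then there is a $C^1$ function $\Theta$ such that:

1. $|r(t)-r_*e^{i\Theta(t)}|\le\varepsilon$ for all $t\ge0$.
2. If $f(0)$ is diffuse or $\|u\|_0<\infty$, then $R_{-\Theta(t)}f(t)\to f_*$ weakly.
3. If $b>1/2$ and $\|u\|_b<\infty$, then $\Theta(t)=\Theta_\infty+O(t^{1/2-b})$, and hence $f(t)\to R_{\Theta_\infty}f_*$.
4. If $\|u\|_b+\|u\|_b'<\infty$, then $r(t)-r_*e^{i\Theta(t)}=O(t^{-b})$.

The hypotheses of [1] and [2] imply these. Orbital convergence now needs no derivatives of the perturbation. Convergence of the phase needs $b>1/2$ instead of $b>3/2$, and the rate in item 4 gains half a power. The norms in items 3 and 4 need not be small.

**Theorem B (no smallness).** Suppose $g=g_1+g_2$, where $g_1\in L^1$ has compact support and either $g_2$ is rational or $(\omega+i)g_2\in W^{\sigma,1}$ for some $\sigma>1$. There is $K_0$, depending only on $g$, such that for every $K\ge K_0$ there is a possibly rotating PLS $f_*$ which satisfies (S) and has the following properties.

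1. Among all probability densities with marginal $g$, those whose solution converges to the circle of $f_*$ form an **open dense set** in the $L^1$ topology.
2. If $g_1=0$ and $g>0$ everywhere, then **every** diffuse solution converges either to that circle or to $[0]$.

Neither symmetry nor unimodality is assumed. Both items cover all finite Gaussian mixtures and the bi-Cauchy distributions of [1].

**Theorem C (other couplings).**

1. If $g\in W^{\sigma,1}$ with $\sigma>1$ and $K<2/(\pi\|g\|_\infty)$, every diffuse solution converges to $[0]$.
2. Let $g(\omega)=\int\frac{y}{\pi(\omega^2+y^2)}\nu(dy)$, where $\nu$ is a probability measure with compact support in $(0,\infty)$. For **every** $K>0$, every diffuse solution converges to $[0]$ or to the unique circle of stationary PLS.

For even unimodal $g$, the threshold in C.1 is Kuramoto's critical coupling. It exceeds $2/\|\hat g\|_{L^1(\mathbb R_+)}$ unless $\hat g\ge0$.

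Some restriction on atoms is necessary, since there are stationary states with mass at the unstable locked phases [1, §1.2]. An exceptional set in B.1 is also necessary, since $R_\pi$-invariant data have $r\equiv0$. The constant $K_0$ is not explicit. The global dynamics at intermediate $K$, for example for Gaussian $g$, are not settled here.

**Sources of ideas.** The Möbius structure of the characteristics is classical [8], and continuation to complex frequencies is due to Ott and Antonsen [7]. The estimate in Lemma 4 and the use of a Volterra equation follow [2, 4]. Inequality (13) is the nonlinear Plancherel inequality for Krein systems [9]. Fibred distances are used in [5].

## 2. Transport by a given field

We identify functions in $H^\infty=H^\infty(\mathbb H)$ with their boundary values. The Poisson kernels $P_\lambda$ span a dense subspace of $L^1(\mathbb R)$. Hence, for a bounded sequence in $H^\infty$,
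$$F_n\to F\text{ pointwise on }\mathbb H\quad\Longrightarrow\quad\int F_nh\to\int Fh\quad\text{for all }h\in L^1. \tag{2}$$

A finite complex measure $\mu$ on $\overline{\mathbb H}$, absolutely continuous on $\mathbb R$, *represents* $h\in L^1$ if $\int Fh\,d\omega=\int F\,d\mu$ for all $F\in H^\infty$.

**Lemma 1.** (a) If $h\in W^{\sigma,1}$ and $0\le b<\sigma-1$, then $h$ is represented by a measure on $\mathbb H$ with $\int y^{-1-b}d|\mu|<\infty$.

(b) If $h\in L^1$ is rational, or $(\omega+i)h\in W^{\sigma,1}$ with $\sigma>1$, then $h$ is represented by a measure on $\mathbb H$ with $\int(1+|\lambda|)(1+y^{-1})\,d|\mu|<\infty$.

*Proof.* (a) Take a Littlewood–Paley decomposition $h=\sum_{j\ge0}h_j$, with $\operatorname{supp}\hat h_j\subset[-2^j,2^j]$ and $\|h_j\|_1\le C2^{-j\sigma}$. The Plancherel–Pólya inequality gives $\|h_j(\cdot+iy)\|_1\le e^{2^j|y|}\|h_j\|_1$. Move the contour in $\int Fh_j$ to $y=2^{-j}$ and sum over $j$.

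(b) For rational $h$, use a closed contour around its poles in $\mathbb H$. Otherwise apply (a) to $(\omega+i)h$ and divide the resulting measure by $\lambda+i$. ∎

In Theorems A and B we represent $g$ by $\mu=g_1d\omega+\mu_2$, where $\mu_2$ is given by the corresponding part of Lemma 1.

A *field* is a continuous function $q$ of time with $|q|\le K/2$. For a solution we take $q=Kr/2$. In the variable $z=e^{i\theta}$, the characteristics solve
$$\dot z=i\lambda z+q-\bar qz^2 \tag{3}$$
with $\lambda=\omega$. For any $\lambda\in\overline{\mathbb H}$,
$$\tfrac{d}{dt}(1-|z|^2)=2y|z|^2-2\operatorname{Re}(\bar qz)(1-|z|^2). \tag{4}$$
So the flow $M_{t,s}(\lambda,\cdot)$ of (3), for $t\ge s$, preserves both the open and the closed unit disc. It is a Möbius map in its argument, holomorphic in $\lambda\in\mathbb H$, and continuous up to real $\lambda$, where it is an automorphism of the disc.

Let $T_t$ denote transport of measures from time $0$ to time $t$. The mean value property gives $T_t[F]=[M_{t,0}(\cdot,F)]$. Since $|\dot\theta|\le|\omega|+K$, the functions $t\mapsto\int e^{i\ell\theta+i\tau\omega}dT_tf$ have a modulus of continuity depending only on $\ell,K,g$. We refer to this as *equicontinuity*.

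**Lemma 2.** For $|\zeta|\le1$,
$$|M_{t,s}(\lambda,\zeta)-M_{t,s}(\lambda,0)|\le2e^{-y(t-s)}|\zeta|,\qquad |M_{t,s}(\lambda,0)|\le\int_s^te^{-y(t-s')}|q(s')|ds'.$$

*Proof.* Let $z,z_0$ be the solutions starting from $\zeta$ and $0$. Then
$$e^{-i\lambda(t-s)}(z-z_0)(t)=\zeta\exp\Big(-\int_s^t\bar q\,(z+z_0)\Big).$$
This is a bounded holomorphic function of $\lambda$, of modulus at most $2$ on $\mathbb R$, and therefore on $\mathbb H$. Schwarz's lemma in $\zeta$ gives the first bound. The second follows from $\frac d{dt}|z|\le-y|z|+|q|$. ∎

Let $\operatorname{disc}(\nu,\nu')=\sup_{\text{arcs }I}|\nu(I)-\nu'(I)|$ for probability measures on $\mathbb T$. This quantity is invariant under circle homeomorphisms. By Pólya's theorem, weak convergence to an atomless measure implies convergence in disc. Integration by parts gives
$$\Big|\int M_{t,0}(\omega,e^{i\theta})^\ell\,d(\nu-\nu')\Big|\le2\pi\ell\operatorname{disc}(\nu,\nu'). \tag{5}$$

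**Lemma 3 (diffuse data are forgotten).** If $f$ is diffuse, $\ell\ge1$ and $\tau\in\mathbb R$, then
$$\int e^{i\ell\theta+i\tau\omega}\,dT_t(f-[0])\to0\qquad(t\to\infty),$$
uniformly over all fields.

*Proof.* Replace each $f^\omega$ by its convolution with the circle's Poisson kernel of radius $\varrho<1$. By (5) and dominated convergence, the resulting error tends to zero as $\varrho\to1$, uniformly in $t$ and $q$.

Write $M_{t,0}(\lambda,\zeta)^\ell=\sum_{k\ge0}m_k(\lambda,t)\zeta^k$ and $c_k(\omega)=\int e^{ik\theta}df^\omega$. After the replacement, the integral equals
$$\sum_{k\ge1}\varrho^k\int m_k(\omega,t)\,c_k(\omega)e^{i\tau\omega}g\,d\omega .$$
Lemma 2 gives $|m_k(\lambda,t)|\le2\ell e^{-yt}$ for $k\ge1$. By (2), each term tends to zero along any sequence of fields and times $t_n\to\infty$. The series is dominated by $2\ell\sum\varrho^k$. ∎

**Lemma 4 (energy estimate).** Let $u=u^\omega(d\theta)g\,d\omega$ be a complex measure whose fibres have mass zero and uniformly bounded variation. Let $u_\ell(t,\tau)=(T_tu)_\ell(\tau)$ and $\Pi(s)=(1+s)^{2b}\mathbf 1_{s\ge0}$. For $t\ge0$ and $\tau_0\in\mathbb R$,
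$$\sum_{\ell\ge1}\frac1\ell\int_{\tau_0}^\infty\Pi(t+\tau)|u_\ell(t,\tau)|^2d\tau+\sum_{\ell\ge1}\int_0^t\Pi(s+\tau_0)|u_\ell(s,\tau_0)|^2ds\le\|u\|_b^2 .$$

*Proof.* Normalize the fibre variations to be at most $1$. The fibre moments $U_\ell(t,\omega)$ satisfy
$$\dot U_\ell=\ell\,(i\omega U_\ell+qU_{\ell-1}-\bar qU_{\ell+1}),\qquad U_0=0.$$
Let $V_1,\dots,V_n$ solve the same equations with the same data and with $V_0=V_{n+1}=0$. The sum $\sum|V_\ell|^2/\ell$ is conserved, so $|V_\ell|\le n$.

The errors $e_\ell=\max_{j\le\ell}|U_j-V_j|$ satisfy $e_\ell(t)\le K\ell\int_0^te_{\ell+1}$ for $\ell\le n$, and $e_{n+1}\le n+1$. Hence
$$e_\ell(t)\le(n+1)\binom n{\ell-1}(Kt)^{n+1-\ell},$$
which tends to zero as $n\to\infty$ if $Kt<1$.

The transforms $v_\ell=\int V_\ell e^{i\tau\omega}g\,d\omega$ solve $\partial_tv_\ell=\ell(\partial_\tau v_\ell+qv_{\ell-1}-\bar qv_{\ell+1})$. The coupling terms cancel in the energy, so
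$$\partial_t\sum|v_\ell|^2/\ell=\partial_\tau\sum|v_\ell|^2.$$
Multiply by $\Pi(t+\tau)$ and integrate over the region $\tau_0<\tau<L-nt$, after mollifying $\Pi$ and $v$ in $\tau$. The term containing $\Pi'\ge0$ has the favourable sign because $1/\ell\le1$. The slanted boundary has the favourable sign because $\ell\le n$.

Let $L\to\infty$, then $n\to\infty$ using Fatou's lemma. This gives the energy inequality between any two times less than $1/K$ apart. Adding these inequalities proves the claim. ∎

**Lemma 5.** The quantity $\sup_{q,t}\big|\int e^{i\theta}dT_t(f-f_*)\big|$ tends to zero as $\mathsf d(f,f_*)\to0$.

*Proof.* For $|\omega|>a$ the fibre $f_*^\omega$ has no atoms. Along any sequence with $\mathsf d\to0$, a subsequence has weakly convergent fibres almost everywhere. So (5) and dominated convergence handle these frequencies.

For $|\omega|\le a$ the fibre is the Dirac mass at $\beta(\omega)$. Write $M=M_{t,0}(\lambda,\cdot)$ as
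$$M(\zeta)=M(0)+\frac{M'(0)\zeta}{1-A\zeta},\qquad A(\lambda)=\frac{M''(0)}{2M'(0)}.$$
The function $A$ is holomorphic, and $|A|<1$ because $M$ has no pole in $\overline{\mathbb D}$. For real $\lambda$ we have $|M'(0)|=1-|A|^2$, so
$$|M(\zeta)-M(\beta)|\le\frac{2|\zeta-\beta|}{|1-A\beta|}.$$

We now use Kolmogorov's argument for conjugate functions. The holomorphic function $G=(1-A\beta)^{-1/2}$ satisfies $|G|\le\sqrt2\operatorname{Re}G$. Therefore
$$\int|G|P_i\,d\omega\le\sqrt2\operatorname{Re}G(i)\le\sqrt2\,(1-|\beta(i)|)^{-1/2}.$$
It follows that $\{|\omega|\le a:|1-A\beta|<\vartheta\}$ has Lebesgue measure at most $C\sqrt\vartheta$, uniformly in $q$ and $t$. The frequencies $|\omega|\le a$ thus contribute at most
$$2\sup_{|S|\le C\sqrt\vartheta}\int_Sg+\frac{2\,\mathsf d(f,f_*)}{\vartheta}.$$
Take $\vartheta=\sqrt{\mathsf d(f,f_*)}$. ∎

## 3. Proof of Theorem A

### 3.1 A moving frame

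We remove the neutral rotation mode by following a test oscillator of frequency zero:
$$\dot\Theta=K\operatorname{Im}(re^{-i\Theta})=K\operatorname{Im}\eta,\qquad \eta=re^{-i\Theta}-r_*.$$
Set $z=e^{-i\Theta(t)}M_{t,0}(\lambda,e^{i\Theta(0)}\beta(\lambda))$ and $v=z-\beta$. Then $v(0)=0$, and (3) becomes
$$\dot v=-\gamma v-\tfrac a2v^2+p(z,\eta),\qquad p(z,\eta)=\tfrac K2(1-z)(\eta+\bar\eta z). \tag{6}$$
On the closed disc, $|p|\le K|1-z||\eta|\le2K|\eta|$ and $|\partial_zp|\le2K|\eta|$.

In this section $*$ is convolution on $\mathbb R_+$, and $L^1_b=L^1(\mathbb R_+,(1+t)^bdt)$.

**Lemma 6.** (a) For $\lambda\in\mathbb H$ there is a kernel $L_\lambda\ge0$, independent of $\eta$, such that
$$|v|\le L_\lambda*|\eta|,\qquad\|L_\lambda\|_{L^1}=48K/y,\qquad\|L_\lambda\|_{L^1_b}\le C_bK(y^{-1}+y^{-1-b}).$$

(b) If $\lambda\in\overline{\mathbb H}$, $\operatorname{Re}\gamma\ge c>0$ and $|\eta|\le\varepsilon<c^2/(4aK)$, then
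$$|v|\le e^{-ct/2}*|p|\le4K\varepsilon/c.$$

*Proof.* (a) Put $h=|1+\beta^2|$, so that $1-|\beta|\le h\le2$. The variable $\zeta=(z-\beta)/(1+\beta z)$ satisfies
$$\dot\zeta=-\gamma\zeta+\frac{(1-\beta\zeta)^2}{1+\beta^2}\,p,\qquad \zeta+\beta=\frac{(1+\beta^2)z}{1+\beta z}.$$
The second identity gives $1+|\zeta|\le3h/(1-|\beta|)$. By (1), $y\le2(1-|\beta|)\operatorname{Re}\gamma$. So $V=|\zeta|/(1+|\zeta|)$ obeys
$$\dot V\le-\frac{\operatorname{Re}\gamma}{1+|\zeta|}V+\frac{|p|}h\le-\frac y{6h}V+\frac{2K}h|\eta| .$$
Since $|v|\le2\min(1,|\zeta|)\le4V$, we may take $L_\lambda(t)=\frac{8K}he^{-yt/(6h)}$.

(b) While $|v|\le c/a$, equation (6) gives $\frac d{dt}|v|\le-\frac c2|v|+|p|$. The resulting bound is strictly below $c/a$, so it persists. ∎

### 3.2 The linear part

Let $w$ solve $\dot w=-\gamma w+p(\beta,\eta)$ with $w(0)=0$. Then
$$\int w\,d\mu=k_1*\eta+k_2*\bar\eta,\qquad k_j(t)=\frac K2\int\beta^{j-1}(1-\beta)e^{-\gamma t}d\mu. \tag{7}$$
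These kernels lie in $L^1_b$, because $\operatorname{Re}\gamma\ge y$ and $\operatorname{Re}\gamma$ has a positive lower bound on $\operatorname{supp}g_1$. For the same reason, each $J_k$ extends continuously to $\operatorname{Re}\xi\ge0$.

The system for $(\eta,\bar\eta)$ has characteristic determinant $\Delta=(1-\hat k_1)(1-\hat k_1^*)-\hat k_2\hat k_2^*$, where hats denote Laplace transforms. Put
$$A_0=1-\tfrac K2J_0,\qquad A_1=\tfrac K2J_1,\qquad A_2=\tfrac K2J_2.$$
Then $1-\hat k_1=A_0+A_1$ and $\hat k_2=A_1-A_2$. Equation (1) and $\int\beta g=r_*$ give $A_0-A_2=2\xi A_1/a$. Hence
$$\Delta=D+A_1(A_0^*+A_2^*)+A_1^*(A_0+A_2)=\frac{\xi+a}{\xi}D. \tag{8}$$
Thus (S) says exactly that $\Delta$ has no zero in $\operatorname{Re}\xi\ge0$.

We use the weighted Paley–Wiener theorem [10, Chapters 2 and 4]: if a matrix kernel $k\in L^1_b$ has $\det(I-\hat k)\ne0$ on $\operatorname{Re}\xi\ge0$, then its Volterra resolvent belongs to $L^1_b$. It provides $\rho\ge0$ in $L^1_b$ such that
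$$\eta=k_1*\eta+k_2*\bar\eta+H\quad\Longrightarrow\quad|\eta|\le|H|+\rho*|H|. \tag{9}$$

### 3.3 The nonlinear estimate

**Proposition 7.** There are $\varepsilon_0>0$ and $\Lambda\ge0$ in $L^1_b$ with the following property. If $\eta=\int v\,d\mu+E$ and $|\eta|\le\varepsilon_0$ on $[0,T]$, then $|\eta|\le|E|+\Lambda*|E|$ on $[0,T]$.

*Proof.* Take $c>0$ so small that $\operatorname{Re}\gamma\ge c$ on $\operatorname{supp}g_1$, and assume $\varepsilon_0<c^2/(4aK)$.

Where $\operatorname{Re}\gamma\ge c$, we use
$$|(\partial_t+\gamma)(v-w)|\le\tfrac a2|v|^2+2K|\eta||v|.$$
Together with Lemma 6(b), this gives $|v-w|\le C_c\varepsilon_0\,e^{-ct/2}*|\eta|$. Elsewhere we use Lemma 6(a) and $|w|\le2Ke^{-yt}*|\eta|$. We obtain $|\int(v-w)d\mu|\le\kappa*|\eta|$, where
$$\kappa(t)=C_c\varepsilon_0\|\mu\|e^{-ct/2}+\int_{\{\operatorname{Re}\gamma<c\}}\big(L_\lambda(t)+2Ke^{-yt}\big)d|\mu_2| .$$

By dominated convergence, the second term tends to zero in $L^1_b$ as $c\to0$. Choose $c$, and then $\varepsilon_0$, so that $\kappa'=\kappa+\rho*\kappa$ has $L^1_b$ norm at most $1/2$. By (9),
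$$|\eta|\le|E|+\rho*|E|+\kappa'*|\eta|.$$
Iterating this inequality proves the proposition, since $L^1_b$ is a convolution algebra. ∎

### 3.4 Conclusion

Take $\Theta(0)=0$. Since $f(t)=T_tf_*+T_tu$,
$$\int e^{i\ell\theta+i\tau\omega}dR_{-\Theta(t)}f(t)=\int z^\ell e^{i\tau\omega}g\,d\omega+e^{-i\ell\Theta}u_\ell(t,\tau). \tag{10}$$
In particular $\eta=\int v\,d\mu+E$ with $E=e^{-i\Theta}u_1(t,0)$.

*Item 1.* As $\delta\to0$, $\sup_t|E|$ tends to zero uniformly over the admissible data. For smallness in $\mathsf d$, this is Lemma 5. For smallness in $\|\cdot\|_0$, Lemma 4 gives $\|E\|_{L^2}\le\delta$, and equicontinuity converts this into a uniform bound. Choose $\delta$ so that $(1+\|\Lambda\|_1)\sup|E|<\min(\varepsilon,\varepsilon_0)$. Proposition 7 and continuity of $\eta$ then give $|\eta|<\min(\varepsilon,\varepsilon_0)$ for all time.

*Item 2.* We have $u_\ell(t,\tau)\to0$ for every $\ell\ge1$ and $\tau\in\mathbb R$. If $\|u\|_0<\infty$, this follows from Lemma 4 and equicontinuity. If $f(0)$ is diffuse, apply Lemma 3 to $f(0)-[0]$, and apply Lemma 2 and (2) to $f_*-[0]$.

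Thus $E\to0$. Proposition 7 gives $\eta\to0$, and Lemma 6(a) gives $z\to\beta$ on $\mathbb H$. Weak convergence follows from (2), (10) and Lévy's continuity theorem.

*Item 3.* Lemma 4 gives $(1+t)^bE\in L^2$, so $(1+t)^b\eta\in L^2$ by Proposition 7. By Cauchy–Schwarz, $\int_t^\infty|\dot\Theta|=O(t^{1/2-b})$.

*Item 4.* For $h>0$, the measure $(e^{ih\omega}-1)u/h$ has $\|\cdot\|_b$ norm at most $\|u\|_b'$. Apply Lemma 4 to it and to $u$, and let $h\to0$. This gives $\|u_1(t,\cdot)\|_{H^1(\mathbb R_+)}\le C(1+t)^{-b}$. By Sobolev embedding $E=O(t^{-b})$, and Proposition 7 gives the same bound for $\eta$. ∎

## 4. Limits at large time

For a field defined on all of $\mathbb R$, Lemma 2 shows that
$$Z(\lambda,t)=\lim_{s\to-\infty}M_{t,s}(\lambda,\zeta_s)\qquad(\lambda\in\mathbb H)$$
exists and does not depend on the points $\zeta_s\in\overline{\mathbb D}$. The function $Z$ solves (3), is holomorphic in $\lambda$, and is bounded by $1$.

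Call a continuous $r:\mathbb R\to\overline{\mathbb D}$ **eternal** if, for the field $q=Kr/2$,
$$r(t)=\int Z(\omega,t)g(\omega)d\omega\qquad\text{for all }t\in\mathbb R.$$

**Lemma 8.** Let $f_n$ be solutions whose initial data converge in total variation to a diffuse measure, and let $t_n\to\infty$. Along a subsequence, $r_n(t_n+\cdot)$ converges locally uniformly to an eternal $r$, and $f_n(t_n+t)\to[Z(\cdot,t)]$ weakly for every $t$.

*Proof.* Equicontinuity gives a locally uniform limit $r$. Let $M^n$ be the flow of $f_n$. By Lemma 2, $M^n_{t_n+t,0}(\lambda,0)$ is within $2e^{-y(t+T)}$ of $M^n_{t_n+t,t_n-T}(\lambda,0)$. For fixed $T$, the latter converges to $M_{t,-T}(\lambda,0)$. Hence $M^n_{t_n+t,0}(\lambda,0)\to Z(\lambda,t)$.

Transport preserves total variation. So Lemma 3 and (2) give convergence of all Fourier coefficients of $f_n(t_n+t)$ to those of $[Z(\cdot,t)]$. The coefficient $(\ell,\tau)=(1,0)$ shows that $r$ is eternal. ∎

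The next lemma rules out two opposite clusters in such limits.

**Lemma 9.** For each $\varepsilon\in(0,1)$ there is $\delta_\varepsilon\in(0,1]$, depending only on $g$ and $\varepsilon$, such that every holomorphic $F:\mathbb H\to\overline{\mathbb D}$ satisfies
$$\Big|\int Fg\Big|\le1-\varepsilon\quad\Longrightarrow\quad\Big|\int F^2g\Big|\le1-\delta_\varepsilon.$$

*Proof.* Otherwise Montel's theorem and (2) give an $F$ with $|\int Fg|\le1-\varepsilon$ and $|\int F^2g|=1$. Then $F^2$ equals a unimodular constant on a set of positive Lebesgue measure. By boundary uniqueness in $H^\infty$, $F$ is a unimodular constant. This contradicts $|\int Fg|<1$. ∎

Under the hypotheses of Theorem B, $m=\int|\lambda|\,d|\mu|$ is finite. Every eternal $r$ is then $C^1$, with
$$\dot r=iB+\tfrac K2(r-\bar r\,r_2),\qquad B=\int\lambda Z\,d\mu,\qquad r_2=\int Z^2g\,d\omega,\qquad |B|\le m. \tag{11}$$
To see this, integrate (3) in time at the parameter $\lambda+ih$, integrate against $\mu$, and let $h\downarrow0$. The functions $B$ and $r_2$ are continuous by (2) and dominated convergence.

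## 5. Two rigidity results

### 5.1 Small order parameter

**Proposition 10.** (a) Under the hypotheses of Theorem C.1, the only eternal function is $0$.

(b) Under the hypotheses of Theorem B.2, for all large $K$, the only eternal function with $\sup|r|\le1/2$ is $0$.

*Proof.* In both cases $\mu$ is carried by $\mathbb H$. Suppose $r\not\equiv0$.

*Step 1: choice of time windows.* If $q\in L^2(\mathbb R)$, take $I_n=[-n,n]$. Otherwise take an interval $I_n$ of length $n$ on which the $L^2$ norm of $q$ is at least half its supremum over all such intervals. Write $I_n=[s_n,t_n]$, $\|\cdot\|=\|\cdot\|_{L^2(I_n)}$ and $Q_n=\|q\|$. We claim that for every $\kappa\in L^1(\mathbb R_+)$,
$$\big\|\kappa*(|q|\mathbf 1_{(-\infty,s_n)})\big\|=o(Q_n). \tag{12}$$

By Minkowski's inequality, the left side is at most $\int|\kappa(s)|\,\|q\|_{L^2((I_n-s)\setminus I_n)}ds$. If $q\in L^2$, this tends to zero while $Q_n$ has a positive limit. Otherwise $Q_n\to\infty$, and the inner norm is at most $\min(2Q_n,K\sqrt s)$. Dominated convergence proves (12).

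Let $z_n(\lambda,t)=M_{t,s_n}(\lambda,0)$. Lemma 2 gives $\|z_n(\lambda,\cdot)\|\le Q_n/y$ and
$$|Z-z_n|\le2e^{-y(t-s_n)}|Z(\lambda,s_n)|\le2\int_{-\infty}^{s_n}e^{-y(t-s)}|q(s)|ds.$$
By (12) and Lemma 1, $\|r-\int z_nd\mu\|=o(Q_n)$. In case (b), also $\|B-\int\lambda z_nd\mu\|=o(Q_n)$.

*Step 2: a sum rule.* The function
$$\Gamma_n(\lambda)=2\operatorname{Re}\int_{I_n}\bar q\,z_n(\lambda,t)\,dt$$
is bounded, harmonic on $\mathbb H$, and continuous up to $\mathbb R$. By (4),
$$\Gamma_n(\lambda)=-\log\big(1-|z_n(\lambda,t_n)|^2\big)+2y\int_{I_n}\frac{|z_n|^2}{1-|z_n|^2}dt\ \ge\ 2y\|z_n(\lambda,\cdot)\|^2 .$$
In particular $\Gamma_n\ge0$. Also $\Gamma_n(iy)\le2Q_n^2/y$ by Cauchy–Schwarz. Multiply the Poisson formula at $iy$ by $\pi y$ and let $y\to\infty$. This gives
$$\int\Gamma_n\,d\omega\le2\pi Q_n^2. \tag{13}$$
On the other hand, Step 1 and $r=2q/K$ give
$$\int\Gamma_n\,g\,d\omega=\Big(\frac4K+o(1)\Big)Q_n^2. \tag{14}$$
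Together these force $4/K\le2\pi\|g\|_\infty$, which proves (a).

*Step 3: large $K$.* Put
$$\varphi_K(\lambda)=4K^{-1/2}+2\pi\sup_\omega\big(P_\lambda(\omega)-\sqrt K\,g(\omega)\big)_+ .$$
The Poisson formula, (13) and (14) give $\limsup_n\Gamma_n(\lambda)/Q_n^2\le\varphi_K(\lambda)$. Since $g$ is continuous and positive and $P_\lambda$ vanishes at infinity, $\varphi_K(\lambda)\to0$ as $K\to\infty$.

By Minkowski's inequality and the reverse Fatou lemma,
$$\limsup_n\frac{\|B\|}{Q_n}\le c_K:=\int|\lambda|\min\Big(\frac1y,\sqrt{\frac{\varphi_K(\lambda)}{2y}}\Big)d|\mu| .$$
The number $c_K$ does not depend on $r$, and $c_K\to0$ by dominated convergence.

Multiply (11) by $\bar r$, take real parts, and integrate over $I_n$. Lemma 9 gives
$$\tfrac K2\delta_{1/2}\|r\|^2\le\|B\|\,\|r\|+\tfrac12|r(t_n)|^2 .$$
Here $|r(t_n)|=o(Q_n)$, because either $Q_n\to\infty$ or $r$ is Lipschitz and square integrable. Since $\|r\|=2Q_n/K$, we get $\delta_{1/2}\le c_K$. This fails for large $K$. ∎

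### 5.2 Large order parameter

**Proposition 11.** Assume the hypotheses of Theorem B. For every sufficiently small $\varepsilon>0$ and all $K\ge K_1(\varepsilon,g)$, there is a PLS $f_*$ of some frequency $\Omega$, satisfying (S), such that every eternal $r$ with $\inf|r|\ge1-\varepsilon$ has
$$Z(\lambda,t)=e^{i(\Omega t+\Theta_0)}\beta(\lambda-\Omega)\qquad\text{for some }\Theta_0 .$$

*Proof.* *Existence.* Let $\beta_1$ be $\beta$ with $a=1$. As $K\to\infty$, the maps
$$(\varrho,\nu)\mapsto\int\beta_1\Big(\frac{\omega/K-\nu}{\varrho}\Big)g\,d\omega-\varrho$$
converge uniformly near $(1,0)$ to $\beta_1(-\nu/\varrho)-\varrho$. This limit vanishes at $(1,0)$ and has the invertible differential $-d\varrho-i\,d\nu$ there. By Brouwer degree, the maps have zeros $(r_*,\Omega/K)\to(1,0)$. These define PLS.

Take $K$ so large that $r_*\ge1-\varepsilon$, $2m+|\Omega|\le\varepsilon K$, and $\operatorname{supp}g_1\subset(-\varepsilon K,\varepsilon K)$. For the rest of the proof, $\beta$ and $\gamma$ are evaluated at $\lambda-\Omega$, and $C$ denotes absolute constants.

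*A frame defined for all time.* Write $r=|r|e^{i\psi}$. We have
$$|r_2-r^2|=\Big|\int(Z-r)^2g\Big|\le1-|r|^2\le2\varepsilon.$$
So (11) gives $|\dot\psi|\le2m+\varepsilon K$, and hence $|\dot\psi-\Omega|\le2\varepsilon K$.

Consider $\dot\Theta=\Omega+K\operatorname{Im}(re^{-i\Theta})$. The difference $\chi=\psi-\Theta$ solves $\dot\chi=\dot\psi-\Omega-K|r|\sin\chi$, for which $[-4\varepsilon,4\varepsilon]$ is forward invariant. A limit of solutions started at times tending to $-\infty$ stays in this interval for all $t\in\mathbb R$. For this $\Theta$, the function $\eta=re^{-i\Theta}-r_*$ satisfies $S:=\sup|\eta|\le5\varepsilon$.

*Contraction.* The function $v=e^{-i\Theta}Z-\beta$ is the limit of the solutions of (6) started from $0$ at times tending to $-\infty$. We apply Lemma 6 to these solutions and pass to the limit.

For $|\lambda|<\varepsilon K$ we have $\operatorname{Re}\gamma\ge K/2$ and $|1-\beta|\le C\varepsilon$. Lemma 6(b) first gives $|v|\le40\varepsilon$. Hence $|p|\le K|1-z|S\le C\varepsilon KS$, and a second application gives $|v|\le C\varepsilon S$. This bound passes to boundary values.

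For $|\lambda|\ge\varepsilon K$, Lemma 6(a) gives $|v|\le48KS/y\le48S|\lambda|/(\varepsilon y)$. Since $\eta=\int v\,d\mu$,
$$S\le S\Big(C\varepsilon\|\mu\|+\frac{48}\varepsilon\int_{|\lambda|\ge\varepsilon K}\frac{|\lambda|}y\,d|\mu_2|\Big).$$
For $\varepsilon$ small and then $K$ large, the bracket is at most $1/2$. Thus $S=0$, $v=0$ and $\dot\Theta=\Omega$.

*Stability.* By (7), $\|k_1\|_1+\|k_2\|_1\le K\int\frac{|1-\beta|}{\operatorname{Re}\gamma}d|\mu|$, which is bounded by the same bracket. Therefore $|\Delta|\ge(1-\|k_1\|_1)^2-\|k_2\|_1^2>0$ on $\operatorname{Re}\xi\ge0$. By (8), condition (S) holds. ∎

## 6. Proof of Theorem B

Set $\delta=\delta_{1/2}/2$. Fix $\varepsilon\le\delta^2/1000$ small enough for Proposition 11, and fix $L$ with $\int_{|\omega|>L}g\le\varepsilon$. Choose $K_0\ge K_1(\varepsilon,g)$ so that
$$\varepsilon K_0\ge L,\qquad\tfrac12K_0\,\varepsilon\,\delta_\varepsilon\ge m+1.$$
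Under the hypotheses of item 2, also take $K_0$ large enough for Proposition 10(b). All these choices depend only on $g$.

Let $K\ge K_0$. By (11) and Lemma 9, every eternal function satisfies
$$\tfrac d{dt}|r|\ge1\quad\text{whenever }\varepsilon\le|r|\le1-\varepsilon. \tag{15}$$
In particular, an eternal function with $\inf|r|\ge\varepsilon$ has $\inf|r|\ge1-\varepsilon$. Otherwise (15), followed backwards in time, would take $|r|$ below $\varepsilon$.

### 6.1 Trapping

**Lemma 12.** For each diffuse $f(0)$ there are $T,\vartheta>0$ with the following property. Let $\tilde f$ be a diffuse solution with $\|\tilde f(0)-f(0)\|_{TV}<\vartheta$. If $|\tilde r(t_1)|\ge2\varepsilon$ for some $t_1\ge T$, then $\tilde f$ converges to the circle of $f_*$.

*Proof.* We first show that, for suitable $T$ and $\vartheta$, $|\tilde r|>\varepsilon$ on $[t_1,\infty)$. If not, there are solutions $f_n$ with $f_n(0)\to f(0)$ in total variation, and times $t_n\to\infty$ at which $|r_n|$ first reaches $\varepsilon$ after a time at which it was at least $2\varepsilon$.

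By equicontinuity, $|r_n|\ge\varepsilon$ on $[t_n-h,t_n]$ for a fixed $h>0$. Lemma 8 gives an eternal function with $|r(0)|=\varepsilon$ and $|r|\ge\varepsilon$ on $[-h,0]$. This contradicts (15).

Consequently every eternal limit of $\tilde f$ has $\inf|r|\ge\varepsilon$, and hence $\inf|r|\ge1-\varepsilon$. Proposition 11 and Lemma 8 finish the proof. ∎

Taking $\tilde f=f$, we find that a diffuse solution either converges to the circle of $f_*$ or satisfies
$$|r(t)|<2\varepsilon\quad\text{for all large }t. \tag{16}$$
Under the hypotheses of item 2, Proposition 10(b) shows that all eternal limits in case (16) vanish. By Lemma 8, $f(t)\to[0]$. This proves **item 2**.

If $f$ converges to the circle, then $|r(t_1)|>2\varepsilon$ for some $t_1\ge T$. This inequality persists for nearby data, so Lemma 12 proves **openness** in item 1.

### 6.2 Density

Let $f(0)$ have an $L^1$ density, and suppose (16) holds. Write $r_2(t)=\int e^{2i\theta}df(t)$. By Lemmas 8 and 9, $\limsup|r_2|\le1-2\delta$. Enlarge the time $T$ of Lemma 12 so that
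$$|r(t)|\le2\varepsilon,\qquad|r_2(t)|\le1-\delta\qquad(t\ge T).$$

For small $\alpha>0$, let $\tilde f$ be the solution for which $\tilde f(T)$ is the image of $f(T)$ under $\theta\mapsto\theta-\alpha\sin\theta$. As $\alpha\to0$, $\tilde r\to r$ uniformly on $[0,T]$. Thus $\tilde f^\omega(0)$ is the image of $f^\omega(0)$ under a circle diffeomorphism which tends to the identity in $C^1$. Each fibre therefore converges in $L^1$, and dominated convergence gives $\tilde f(0)\to f(0)$ in $L^1$.

By Lemma 12, it remains to show that for every small $\alpha$, $|\tilde r|$ reaches $2\varepsilon$ after time $T$.

Label the characteristics $\theta(t),\tilde\theta(t)$ of the two solutions by the unperturbed point at time $T$. Integrals below are over these labels, with respect to $f(T)$. Put $z=e^{i\theta}$, $\tilde z=e^{i\tilde\theta}$, and
$$Y=\tilde r-r,\qquad X=\int_{|\omega|\le L}(\tilde z-z).$$
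Define $d(t)$ by
$$\dot d=2\varepsilon Kd+K|Y|,\qquad d(T)=\alpha .$$
The characteristic equation gives $|\tilde\theta-\theta|\le d$ for every label. Hence $|Y|\le d$ and $|X-Y|\le\varepsilon d$. As long as $d\le\delta/4$, we also have $|\tilde r_2|\le1-\delta/2$.

Subtracting the two copies of (3) gives
$$\dot X=\int_{|\omega|\le L}\Big[i\omega(\tilde z-z)+\tfrac K2(Y-\bar Y\tilde z^2)-\tfrac K2\bar r(\tilde z^2-z^2)\Big].$$
The first term contributes at most $\varepsilon Kd$ in modulus, and the third at most $2\varepsilon Kd$. In the middle term, extending the integral to all $\omega$ and replacing $Y$ by $X$ each cost at most $\varepsilon Kd$. Thus
$$\big|\dot X-\tfrac K2(X-\bar X\tilde r_2)\big|\le5\varepsilon Kd .$$
While $d\le\delta/4$, it follows that
$$\tfrac d{dt}|X|\ge\tfrac{K\delta}4|X|-5\varepsilon Kd,\qquad\dot d\le K|X|+3\varepsilon Kd .$$
Whenever also $|X|\ge\delta d/8$, we obtain
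$$\frac d{dt}\Big(|X|-\frac\delta8d\Big)\ge K\Big(\frac{\delta^2}{64}-6\varepsilon\Big)d>0 .$$

At time $T$ we have $Y=\frac\alpha2(1-r_2)+O(\alpha^2)$. So $|X|\ge\alpha(\delta/2-\varepsilon)-O(\alpha^2)>\delta\alpha/8$ for small $\alpha$. The inequality $|X|\ge\delta d/8$ therefore persists until $d=\delta/4$. This value is reached at a finite time $t_1$, because $\dot d\ge2\varepsilon Kd$. At that time,
$$|\tilde r(t_1)|\ge|X|-\varepsilon d-|r|\ge\frac{\delta^2}{32}-3\varepsilon>2\varepsilon .$$
This proves density and completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Item 1 follows from Lemma 8 and Proposition 10(a).

For item 2, the Poisson formula shows that $g$ is represented by $\nu$ placed on the imaginary axis. For a family $z=(z_y)$ in the open disc, set
$$\mathcal L(z)=\frac K4\Big|\int z_y\,d\nu\Big|^2+\frac12\int y\log(1-|z_y|^2)\,d\nu .$$
By (4), both $z_y=M_{t,0}(iy,0)$ and $z_y=Z(iy,t)$ satisfy $1-|z_y|^2\ge2y/(2y+K)$. Along either family, $\mathcal L$ is therefore bounded and Lipschitz in time.

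Let $r$ be eternal and $z_y=Z(iy,t)$. Solving (3) for $q$ gives
$$q=\frac{\dot z_y+z_y^2\,\dot{\bar z}_y}{1-|z_y|^4}+\frac{yz_y}{1-|z_y|^2}.$$
Since $\frac d{dt}\frac K4|r|^2=\int\operatorname{Re}(\bar q\dot z_y)\,d\nu$, we obtain
$$\frac{d\mathcal L}{dt}=\int\frac{|\dot z_y|^2+\operatorname{Re}(\bar z_y^2\dot z_y^2)}{1-|z_y|^4}\,d\nu\ge\frac12\int|\dot z_y|^2d\nu .$$

If this derivative vanishes at some time, then $z_y$ is an equilibrium of (3) at that time for $\nu$-almost every $y$. Either $r=0$ and $z_y=0$, or $z_y=(r/|r|)\beta(iy)$ with $a=K|r|$. In the second case,
$$K\int\frac{\nu(dy)}{y+\sqrt{y^2+K^2|r|^2}}=1.$$
By strict monotonicity, this equation has at most one positive solution $|r|=r_*$. Hence $d\mathcal L/dt>0$ except when $\mathcal L$ takes one of at most two values.

Now take a diffuse solution, and let $l(t)=\mathcal L\big((M_{t,0}(iy,0))_y\big)$. Suppose $l$ does not converge. Choose a non-exceptional value $c$ strictly between its lower and upper limits. Since $l$ is Lipschitz, there are $h>0$ and $t_n\to\infty$ with $l(t_n)=c$ and $l\ge c$ on $[t_n-h,t_n]$. The proof of Lemma 8 then gives an eternal limit with $\mathcal L=c$ and $d\mathcal L/dt\le0$ at time $0$, a contradiction.

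So $l$ converges, and $\mathcal L$ is constant along every eternal limit. Every such limit is therefore constant, with $|r|\in\{0,r_*\}$. The limit points of the continuous function $|r(t)|$ form an interval, so only one of these values occurs. By Lemma 8, the solution converges to $[0]$ or to the circle of $f_*$. ∎

## References

[1] H. Dietert, B. Fernandez, D. Gérard-Varet, *Landau damping to partially locked states in the Kuramoto model*, Comm. Pure Appl. Math. 71 (2018); arXiv:1606.04470.

[2] H. Dietert, *Stability of partially locked states in the Kuramoto model through Landau damping with Sobolev regularity*, arXiv:1707.03475.

[3] H. Dietert, B. Fernandez, *The mathematics of asymptotic stability in the Kuramoto model*, Proc. R. Soc. A 474 (2018); arXiv:1801.01309.

[4] H. Dietert, *Stability and bifurcation for the Kuramoto model*, J. Math. Pures Appl. 105 (2016); arXiv:1411.3752.

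[5] J. Morales, D. Poyato, *On the trend to global equilibrium for Kuramoto oscillators*, arXiv:1908.07657.

[6] C. Lancellotti, *On the Vlasov limit for systems of nonlinearly coupled oscillators without noise*, Transport Theory Statist. Phys. 34 (2005).

[7] E. Ott, T. M. Antonsen, *Low dimensional behavior of large systems of globally coupled oscillators*, Chaos 18 (2008); *Long time evolution of phase oscillator systems*, Chaos 19 (2009).

[8] S. A. Marvel, R. E. Mirollo, S. H. Strogatz, *Identical phase oscillators with global sinusoidal coupling evolve by Möbius group action*, Chaos 19 (2009).

[9] S. A. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle and Krein systems*, Int. Math. Res. Surv. (2006).

[10] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
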